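\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.75cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\bar{\mathbb{D}}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}

\begin{document}

\begin{center}
{\LARGE\bf Nonlinear Twisted Supersymmetry, Veronese Webs and Pseudo-hyperk\"ahler Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}
\centerline{\bfseries Abstract}\bigskip

\noindent
We classify the additional supersymmetries, linear or not, that close off-shell in an $N=(2,2)$ sigma model with one left and one right semi-chiral superfield. Twisted $N=(4,4)$ transformations correspond to four-dimensional Veronese webs. Every web occurs, and all analytic invariant actions are contour integrals. The target spaces are exactly the neutral hyperk\"ahler manifolds with a non-degenerate charged Killing spinor of valence $(1,2)$. Every web that does not come from linear transformations yields metrics that no linear model describes, whereas a generic neutral hyperk\"ahler metric has no off-shell description of this kind. Twisted $N=(4,2)$ supersymmetry also allows torsion, and we realize it off-shell in the $SU(1,1)\times\mathbb R$ WZW model.

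\section{Introduction}

The target space of a two-dimensional $N=(2,2)$ sigma model is bi-hermitian \cite{GHR}. When the two complex structures do not commute, the superspace description involves semi-chiral superfields \cite{BLR}, \cite{LRUZ}. Asking that further supersymmetries close off-shell on these fields restricts the geometry, and often turns its nonlinear equations into linear ones.

G\"oteman and Lindstr\"om \cite{GL} studied this question for a four-dimensional target and \emph{linear} transformations. They found no ordinary supersymmetry. They did find a twisted supersymmetry in the sense of \cite{AH}, together with a family of invariant actions whose targets are neutral hyperk\"ahler. The conditions on nonlinear transformations were derived in \cite{GLRR} for ordinary supersymmetry. In four dimensions they can be met only on-shell, and the known solutions are torsion-free \cite{GLR}, \cite{L}. To our knowledge, the linear models have remained the only off-shell examples in this dimension.

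In this paper we drop linearity and solve the local off-shell problem. We find all transformations (Results A and B), all analytic $N=(4,4)$ actions (Result C) and all $N=(4,4)$ target spaces (Result D). These targets form a class that is strictly larger than that of \cite{GL} and strictly smaller than the class of all neutral hyperk\"ahler manifolds (Results E and F). If the additional supersymmetry has only one chirality, there are also solutions with torsion.

The solution is governed by Veronese webs \cite{GZ}, whose description by integrable equations is developed in \cite{Z}, \cite{KP}, \cite{Kr}. The closest work on the geometric side is that of Konopelchenko, Schief and Szereszewski \cite{KSS}, continued in \cite{PS}. There a single first integral of a web serves as the potential of a self-dual Ricci-flat metric. Our contour integrals are nonlinear relatives of the generalized Legendre transform \cite{LR}, \cite{DM}. Related constructions over a curved three-dimensional base appear in \cite{KLR}, \cite{CP}.

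We first solve the superspace conditions. We then introduce the webs, identify the target geometry, and end with a comparison of the classes and two examples.

\section{Ansatz}

Write $(X^1,X^2,X^3,X^4)=(\mathbb X_L,\bar{\mathbb X}_L,\mathbb X_R,\bar{\mathbb X}_R)$, so that
\begin{equation}\label{semi}
\Db_+X^1=\D_+X^2=\Db_-X^3=\D_-X^4=0,\qquad \{\D_\pm,\Db_\pm\}=i\partial_{\pm\pm}.
\end{equation}
Partial derivatives are written $K_i=\partial_iK$, etc. All statements are local, near a point $p$ of the target, and functions are smooth unless stated otherwise. The action is $S=\int K(X)$, where $K$ is real and
\begin{equation}\label{nondeg}
\det K_{LR}=K_{13}K_{24}-K_{14}K_{23}=|K_{13}|^2-|K_{14}|^2\neq0 .
\end{equation}

We use the following facts \cite{BLR}, \cite{LRUZ}, \cite{GL}. The complex structures $J_+$ and $J_-$ have holomorphic coordinates $(X^1,K_1)$ and $(X^3,K_3)$, respectively. There is a symplectic form $\Omega$, a fixed multiple of ${\rm Re}(dK_1\wedge dX^1)=-{\rm Re}(dK_3\wedge dX^3)$, such that
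\begin{equation}\label{gB}
g=\Omega[J_+,J_-],\quad B=2c\,\Omega,\quad \{J_+,J_-\}=2c,\quad [J_+,J_-]^2=4(c^2-1).
\end{equation}
The function $c$ is determined by
\begin{equation}\label{cdef}
(1+c)|K_{13}|^2+(1-c)|K_{14}|^2=2K_{12}K_{34}.
\end{equation}
The torsion $H=2dc\wedge\Omega$ vanishes if and only if $c$ is constant. For $|c|>1$ the signature is $(2,2)$. If $c$ is also constant, the target is neutral hyperk\"ahler, and $J_\pm$ and $\Omega$ belong to its parallel structures.

An additional left supersymmetry is generated by a real odd derivation $q$ that anticommutes with all the covariant derivatives. In the absence of dimensionful parameters, Lorentz covariance leaves only
\begin{equation}\label{ansatz}
q=\bar Q_++Q_+,\qquad \bar Q_+X^i=U^i_j(X)\,\Db_+X^j ,
\end{equation}
where $Q_+$ is obtained from $\bar Q_+$ by conjugating the fields and coefficients and replacing $\Db_+$ by $\D_+$. Off-shell closure means $q^2=-\sigma i\partial_{++}$, with $\sigma=-1$ for ordinary and $\sigma=1$ for twisted supersymmetry. Terms of different R-charge must cancel separately, so closure reads
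\begin{equation}\label{algebra}
\bar Q_+^2=Q_+^2=0,\qquad \{Q_+,\bar Q_+\}=-\sigma i\partial_{++}.
\end{equation}
For the same reason $Q_+$ and $\bar Q_+$ separately preserve (\ref{semi}) and the action. One additional real generator thus always brings a second one.

We now impose (\ref{semi}). The coefficients of the second derivatives of the fields in $\D_+\bar Q_+X^2$, $\Db_-\bar Q_+X^3$ and $\D_-\bar Q_+X^4$ must vanish. This leaves only $U^3_3$ and $U^4_4$ in the last three rows of $U$. The remaining terms show that these depend only on $X^3$ and $X^4$, respectively. Finally, $\Db_+\bar Q_+X^1=0$ says that $U^1_jdX^j$ is closed modulo $dX^1$. We recover the ansatz of \cite{GLRR},
\begin{equation}\label{Qbar}
\bar Q_+X^1=\Db_+f,\qquad \bar Q_+X^j=\la_j\,\Db_+X^j\quad (j=2,3,4),
\end{equation}
with $f=f(X)$, $\la_2=0$, $\la_3=\la_3(X^3)$ and $\la_4=\la_4(X^4)$. From here on all sums are explicit, and $j,k$ take the values $2,3,4$ unless stated otherwise.

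\subsection{Supersymmetry}

On the right semi-chiral field, $\{Q_+,\bar Q_+\}X^3=-\la_3\bar\la_4\,i\partial_{++}X^3$, so that $\la_3\bar\la_4=\sigma$. On the left field the same relation reads $\Db_+(Q_+f-\sigma\D_+X^1)=0$, where
\begin{equation}\label{Qf}
Q_+f=|f_2|^2\,\D_+X^1+(f_2\overline{f_4}+\bar\la_4f_3)\,\D_+X^3+(f_2\overline{f_3}+\bar\la_3f_4)\,\D_+X^4 .
\end{equation}
Off-shell the $\Db_+\D_+X^i$ with $i\ne2$ are independent. Hence $Q_+f=\sigma\D_+X^1$, and $\sigma=|f_2|^2$. This excludes ordinary supersymmetry, as was shown in \cite{GLR}.

\subsection{Twisted $N=(4,2)$ supersymmetry}

Let $\sigma=1$. Then
\begin{equation}
\la_2=0,\qquad \la_3=\zeta,\qquad \la_4=1/\bar\zeta
\end{equation}
for a nowhere vanishing holomorphic function $\zeta(X^3)$. Define the linear operators
\begin{equation}\label{P}
P_{jk}(\psi)=(\la_j-\la_k)\psi_{jk}+f_j\psi_{1k}-f_k\psi_{1j}.
\end{equation}

\begin{result}
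The transformations (\ref{Qbar}) close off-shell if and only if
\begin{equation}\label{real}
|f_2|=1,\qquad f_3=-\zeta f_2\overline{f_4},
\end{equation}
and $P_{jk}(f)=0$. They leave the action invariant if and only if $P_{jk}(K)=0$. In that case $|\zeta|\neq1$ and
\begin{equation}\label{c}
c=\frac{1+|\zeta|^2}{1-|\zeta|^2}.
\end{equation}
The metric is therefore neutral, and the torsion vanishes if and only if $\zeta$ is constant.
\end{result}

The conditions (\ref{real}) restate $Q_+f=\D_+X^1$, since they imply that the last coefficient in (\ref{Qf}) vanishes too. For any function $\psi$ we have
\begin{equation}\label{Qpsi}
\bar Q_+\psi=\sum_jA_j\Db_+X^j,\qquad A_j=f_j\psi_1+\la_j\psi_j,\qquad \partial_kA_j-\partial_jA_k=P_{jk}(\psi).
\end{equation}
The operator $\bar Q_+^2$ vanishes identically on $X^2,X^3,X^4$. By (\ref{Qpsi}), $\bar Q_+^2X^1=-\Db_+\bar Q_+f$ vanishes exactly when $P_{jk}(f)=0$. The rest of (\ref{algebra}) follows by conjugation.

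If $P_{jk}(K)=0$, then $\bar Q_+K$ is $\Db_+$ of a function and the action is invariant. Conversely, suppose that $\int\bar Q_+K$ vanishes identically. Varying $X^3$ and $X^4$ gives
\[
\Db_-\sum_jP_{j3}(K)\Db_+X^j=0,\qquad \D_-\sum_jP_{j4}(K)\Db_+X^j=0 .
\]
The coefficients of the second derivatives of the fields show that all $P_{jk}(K)$ vanish.

In the combination $K_{14}P_{23}(K)+K_{12}P_{34}(K)+K_{13}P_{42}(K)$ the function $f$ cancels. After multiplication by $\bar\zeta$, what remains is
\begin{equation}\label{MA}
|K_{13}|^2-|\zeta|^2|K_{14}|^2=(1-|\zeta|^2)K_{12}K_{34}.
\end{equation}
Thus $|\zeta|=1$ contradicts (\ref{nondeg}), and comparison with (\ref{cdef}) gives (\ref{c}). This proves Result A.

The conditions have a simple meaning in terms of a constant spectral parameter $\la$. Put
\begin{equation}\label{forms}
\al(\la)=dX^1+\sum_j\frac{f_j\,dX^j}{\la-\la_j},\qquad
\theta(\la)=\sum_j\frac{K_j\,dX^j}{\la-\la_j},\qquad \om(\la)=d\theta(\la).
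\end{equation}
The kernel of $\al$ is spanned by the vector fields $L_j=(\la-\la_j)\partial_j-f_j\partial_1$, and
\begin{equation}\label{Lax}
[L_j,L_k]=P_{jk}(f)\,\partial_1,\qquad \om(L_j,L_k)=L_jK_k-L_kK_j=-P_{jk}(K).
\end{equation}
The three conditions (\ref{real}), $P_{jk}(f)=0$ and $P_{jk}(K)=0$ are therefore equivalent, in this order, to
\begin{equation}\label{geom}
\overline{\al(1/\bar\la)}\propto\al(\la),\qquad \al\wedge d\al=0,\qquad \al\wedge\om=0\qquad\text{for all }\la .
\end{equation}
The first equivalence follows by comparing components, the factor being $\la\overline{f_2}$.

We shall need two remarks. First, suppose that the $f_j$ in (\ref{forms}) are arbitrary functions and that $\al\wedge d\al=0$. The term linear in $\la$ in $[L_j,L_k]$ then gives $\partial_jf_k=\partial_kf_j$, so a potential $f$ exists automatically.

Second, call $y$ a \emph{first integral at $\la$} if $dy$ is a non-zero multiple of $\al(\la)$. For $|\la|=1$ a real first integral exists, by (\ref{geom}) and the Frobenius theorem. By (\ref{Qpsi}) it obeys
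\begin{equation}\label{proj}
\bar Q_+y=\la\,\Db_+y,\qquad Q_+y=\bar\la\,\D_+y .
\end{equation}

\subsection{Twisted $N=(4,4)$ supersymmetry}

The analysis of a right generator is the same, with $+\leftrightarrow-$, $1\leftrightarrow3$ and $2\leftrightarrow4$. The generator must be twisted, and
\begin{equation}
\bar Q_-X^3=\Db_-\tilde f,\qquad \bar Q_-X^i=\mu_i\Db_-X^i\quad(i=1,2,4),
\end{equation}
where $\mu_1=\kappa(X^1)$, $\mu_2=1/\bar\kappa$ and $\mu_4=0$. We denote the mirror images of (\ref{forms}) by $\tilde\al(\mu)$, $\tilde\theta(\mu)$ and $\tilde\om(\mu)$.

\begin{result}
A model as in Result A extends to off-shell twisted $N=(4,4)$ supersymmetry if and only if $\zeta$ is constant and $f_3$ is nowhere zero. The extensions are given by a constant $\kappa$ with $|\kappa|=|\zeta|$ and
\begin{equation}\label{ftilde}
\tilde f_1=\frac{\kappa(\la_3-\la_4)}{f_3},\qquad
\tilde f_2=\frac{\kappa(\la_3-\la_4)f_2}{\la_3f_3},\qquad
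\tilde f_4=\frac{\kappa f_4}{f_3}.
\end{equation}
In particular, the target is neutral hyperk\"ahler.
\end{result}

Suppose that the extension exists. Equation (\ref{c}) and its mirror image give $|\kappa(X^1)|=|\zeta(X^3)|$, so both functions are constant. This step has an on-shell counterpart in \cite{GLR}.

Let $y$ be a first integral at $\la$, with $|\la|=1$. Then
\[
\bar Q_-y=\sum_{i\ne3}E_i\Db_-X^i,\qquad E_i=\tilde f_iy_3+\mu_iy_i .
\]
The derivation $\bar Q_+-\la\Db_+$ annihilates $y$ and anticommutes with $\bar Q_-$, so it annihilates this expression. The coefficients of $\Db_-\Db_+X^k$ give $(\la-\la_k)E_k=f_kE_1$ for $k=2,4$. Hence $E_i=m\,y_i$ for $i=1,2,4$, where $m=E_1/y_1$. In terms of the components $\al_i$ of $\al(\la)$,
\begin{equation}\label{match}
\al_3\tilde f_i=(m-\mu_i)\al_i,\qquad i=1,2,4 .
\end{equation}
At a zero of $f_3$ this would give $m=\mu_1=\mu_2$, contradicting $|\kappa|\neq1$. So $f_3\ne0$, and $f_4\neq0$ by (\ref{real}). The cases $i=4$ and $i=1$ now read
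\[
m=\frac{\tilde f_4f_3}{f_4}\,\frac{\la-\la_4}{\la-\la_3}=\kappa+\frac{\tilde f_1f_3}{\la-\la_3}.
\]
These rational functions agree on the unit circle, hence also at $\la=\infty$. It follows that
\begin{equation}\label{m}
m=m(\la)=\kappa\,\frac{\la-\la_4}{\la-\la_3},
\end{equation}
and (\ref{match}) becomes (\ref{ftilde}).

Conversely, define the functions $\tilde f_i$ by (\ref{ftilde}). Since $|\kappa|=|\zeta|$, the map (\ref{m}) preserves the unit circle and sends $\infty,0,\la_4$ to $\mu_1,\mu_2,\mu_4$. One finds
\begin{equation}
\tilde\al(m(\la))=\frac{\al(\la)}{\al_3(\la)},\qquad
m'(\la)\,\tilde\theta(m(\la))=\theta(\la)-\frac{dK}{\la-\la_3}.
\end{equation}
The second relation uses $m'(\la)/(m(\la)-m(a))=(\la-a)^{-1}-(\la-\la_3)^{-1}$, and it gives $m'\tilde\om=\om$. Thus (\ref{geom}) implies its mirror image. The potential $\tilde f$ exists, the right transformations close, and the action is invariant.

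It remains to check the mixed anticommutators. A real first integral obeys (\ref{proj}), and also $\bar Q_-y=m\Db_-y$ and $Q_-y=\bar m\D_-y$ with $m$ constant. Hence
\[
\{\bar Q_+,\bar Q_-\}y=-\la m\{\Db_+,\Db_-\}y=0,
\]
and likewise for the other three. Since $f_2f_3f_4\ne0$, first integrals at four distinct values of $\la$ form a coordinate system. The mixed anticommutators therefore vanish on all the fields, which proves Result B.

The model of \cite{GL}, whose parameter we call $\kappa_0$, is the case $f=i(X^2+X^3+X^4/\kappa_0)$, $\zeta=-i\bar\kappa_0$, $\kappa=i\kappa_0$.

\section{Veronese webs}\label{webs}

A \emph{Veronese web} on a four-manifold \cite{GZ} is given by a cubic polynomial $\hat\al(\la)$ with values in one-forms, defined up to multiplication by a function, such that
\begin{enumerate}
\item[i.] its four coefficients are linearly independent at each point;
\item[ii.] $\hat\al\wedge d\hat\al=0$ for all $\la$;
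\item[iii.] $\overline{\hat\al(1/\bar\la)}\propto\hat\al(\la)$.
\end{enumerate}
In iii the usual real parameter line has been mapped to the unit circle. If the transformations close and $f_3\ne0$, then
\begin{equation}
\hat\al=\Pi\,\al,\qquad \Pi(\la)=\la(\la-\la_3)(\la-\la_4),
\end{equation}
is a Veronese web, by (\ref{geom}).

\begin{result}
For each constant $\zeta$ with $|\zeta|\neq0,1$, every Veronese web arises from an off-shell twisted $N=(4,4)$ model satisfying (\ref{nondeg}).

Moreover, let $f$ and $\zeta(X^3)$ define analytic transformations that close off-shell, with $f_3\neq0$. Then the analytic solutions of $P_{jk}(K)=0$ near $p$ are exactly
\begin{equation}\label{contour}
K=\frac1{2\pi i}\oint_{|\la|=R}F\big(y(\la),\la\big)\,d\la .
\end{equation}
Here $R>|\la_3|,|\la_4|$ is fixed, $y(\la)$ is a holomorphic family of first integrals specified below, and $F$ is holomorphic near $\{X^1(p)\}\times\{|\la|=R\}$. The real part of a solution is a solution.
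\end{result}

Start from a web. The form $\hat\al(\zeta)$ and its conjugate are independent, and both are integrable. By the complex Frobenius theorem \cite{N}, such a form is locally a multiple of $dX^3$ for some complex function $X^3$. In the same way, the leading coefficient of $\hat\al$ is a multiple of $dX^1$. By iii the conjugate functions $X^2$ and $X^4$ belong to $\la=0$ and $\la=1/\bar\zeta$, and by i the $X^i$ are coordinates. Expand $\hat\al/\Pi$ in partial fractions and normalize the coefficient of $dX^1$. The result has the form (\ref{forms}), with all $f_j\neq0$, and satisfies the first two conditions in (\ref{geom}).

To find an invariant action, note that
\begin{equation}
P_{jk}(\psi)=\partial_j(L_k\psi)-\partial_k(L_j\psi).
\end{equation}
Any function of a first integral is therefore a solution, and so is (\ref{contour}). Let $u,v$ be real first integrals at two different values of $\la$, both vanishing at $p$. For $K=u^2+v^2$ we have at $p$
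\begin{equation}\label{uv}
\det K_{LR}=4(u_1v_2-u_2v_1)(u_3v_4-u_4v_3).
\end{equation}
This is non-zero, because $\al_2/\al_1$ and $\al_3/\al_4$ are injective functions of $\la$. Result B now gives the first claim.

The claim about real parts follows from (\ref{geom}) and the identity
\begin{equation}\label{thetareal}
\overline{\theta_K(1/\bar\la)}=\la\,d\bar K-\la^2\theta_{\bar K}(\la),
\end{equation}
where $\theta_K$ denotes the form in (\ref{forms}) built from $K$.

To show that (\ref{contour}) is the general solution, we adapt the splitting argument of the Penrose transform. Treat the $X^i$ as independent complex variables. By (\ref{geom}), $\theta(\la)$ is closed on the leaves of $\al(\la)=0$.

Let $\Gamma$ be the line through $p$ along which only $X^1$ varies. It is transverse to the leaves for $R-\epsilon\le|\la|\le\infty$. Let $y(\la)$ be the value of $X^1$ where the leaf through $X$ meets $\Gamma$. Let $S_\infty$ be the integral of $\theta(\la)$ inside the leaf, from that point to $X$. Since the range of $\la$ is compact, both functions are holomorphic on one neighbourhood of $p$. At $\la=\infty$ the leaves are $X^1={\rm const}$, and $\la\theta$ restricts to $dK$ on them. Writing $K_\Gamma$ for the restriction of $K$ to $\Gamma$, we get
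\begin{equation}\label{Sinf}
S_\infty+K_\Gamma(y)/\la=K/\la+O(\la^{-2}).
\end{equation}

Next let $r(\la)$ be the quadratic polynomial with $r(\la_j)=K_j/f_j$. The form $\theta-r\al$ is polynomial in $\la$ and agrees with $\theta$ on the leaves. By continuity it is closed on the leaves of $\hat\al(\la)$ for every $\la$. By i there is a vector at $p$ on which $\hat\al(\la)=1$ for all $\la$. The line through $p$ in this direction is transverse to the leaves for $|\la|\le R+\epsilon$. Integrating $\theta-r\al$ inside the leaves from this line gives a function $S_0$ that is holomorphic on that disc.

Near $|\la|=R$, the function $S_\infty+K_\Gamma(y)/\la-S_0$ is constant on the leaves, so it equals some $F(y,\la)$. Its contour integral is $2\pi iK$ by (\ref{Sinf}). This proves Result C.

For constant $f_j$ and $\zeta$, the function $y(\la)$ is linear in the fields. The superpositions written down in \cite{GL} thus exhaust the analytic solutions of the linear problem.

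We can also tell when the $N=(4,4)$ transformations are linear in disguise. Redefinitions $X^1\to\Phi(X^1)$, $X^3\to\Psi(X^3)$ make them linear if and only if
\begin{equation}\label{flat}
f_{23}=f_{24}=f_{34}=0 .
\end{equation}
Indeed, $f\to\Phi'f$ under such a redefinition, so (\ref{flat}) is invariant and hence necessary. If (\ref{flat}) holds, $P_{jk}(f)=0$ shows that $f_{1j}/f_j$ is the same for all $j$, and thus depends on $X^1$ alone. A choice of $\Phi$ removes it, after which $f_j$ depends only on $X^j$. Then $|f_2|=1$ makes $f_2$ constant, and a choice of $\Psi$ makes $f_3$ constant. The other coefficients are constant by (\ref{real}) and (\ref{ftilde}).

\section{Neutral hyperk\"ahler geometry and Veronese webs}

Consider a neutral hyperk\"ahler four-manifold, and let $\Lambda$ be the complex span of its three fundamental two-forms. The decomposable elements of $\Lambda$ form a conic, parametrized in a null coframe by
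\begin{equation}\label{pencil}
\hat\om(\la)=e^0(\la)\wedge e^1(\la),\qquad e^A(\la)=e^{A0}+\la e^{A1}.
\end{equation}
We take the real points of the conic to be $|\la|=1$. For $|\la|\neq1$, $\hat\om(\la)$ is the holomorphic symplectic form of a parallel complex structure $J(\la)$. The parameter is fixed up to M\"obius maps that preserve the unit circle, and these can move any such $\la$ to $\infty$.

\begin{result}
A neutral hyperk\"ahler four-manifold is locally the target of a semi-chiral model with off-shell twisted $N=(4,4)$ supersymmetry if and only if it locally carries a Veronese web with
\begin{equation}\label{compat}
\hat\al(\la)\wedge\hat\om(\la)=0 .
\end{equation}
One may then take $J_+=J(\infty)$ and $J_-=J(\zeta)$, for any $\zeta$ with $|\zeta|\neq0,1$.
\end{result}

Given a model, put $\Omega_i=dK_i\wedge dX^i$, so that
\begin{equation}\label{res}
\om(\la)=\sum_j\frac{\Omega_j}{\la-\la_j},\qquad \Omega_1+\Omega_2+\Omega_3+\Omega_4=0 .
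\end{equation}
Up to constant factors, the $\Omega_i$ are the $(2,0)$ and $(0,2)$ parts of $\Omega$ with respect to $J_\pm$. They are therefore four distinct points of the conic. The quadratic polynomial $\Pi\om$ passes through them, and it is decomposable because $\al\wedge\om=0$. It has the required reality property by (\ref{thetareal}). We may thus take $\hat\om=\Pi\om$, and (\ref{compat}) holds.

For the converse we use the reconstruction of a potential from four eigenfunctions \cite[Section 5]{KSS}. Choose $X^i$ and $f$ as in Section \ref{webs}, put $\om=\hat\om/\Pi$, and define $\Omega_i\in\Lambda$ by (\ref{res}). After multiplying $\hat\om$ by a constant phase, we have $\overline{\om(1/\bar\la)}=-\la^2\om(\la)$. Equivalently, $\Omega_2=\bar\Omega_1$ and $\Omega_4=\bar\Omega_3$.

Condition (\ref{compat}) gives $dX^i\wedge\Omega_i=0$. So $X^1$ is holomorphic for $J(\infty)$, and $X^3$ is holomorphic for $J(\zeta)$. Hence $\Omega_i=dY_i\wedge dX^i$ for some functions $Y_i$ with $Y_2=\bar Y_1$ and $Y_4=\bar Y_3$. By (\ref{res}) the real form $\sum_iY_idX^i$ is closed, and we call it $dK$. Now $\Omega_1\wedge\Omega_2\ne0$ is (\ref{nondeg}), and (\ref{compat}) is $P_{jk}(K)=0$. Results A and B give an off-shell model with $J_+=J(\infty)$ and $J_-=J(\zeta)$.

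Let $g_0$ be the metric we started from. The form $\Omega$ lies in $\Lambda$ and has type $(2,0)+(0,2)$ for both $J_\pm$, so it is a constant multiple of $g_0[J_+,J_-]$. By (\ref{gB}), $g$ is a non-zero constant multiple of $g_0$. Rescaling $K$ gives $g=g_0$ and proves Result D.

The criterion has a spinor form. Condition (\ref{compat}) says that $\hat\al=\iota_A(\la)e^A(\la)$, summed over $A=0,1$, with quadratic polynomials $\iota_A$. The determinant of the coefficients of $\hat\al$ is, up to sign, the resultant of $\iota_0$ and $\iota_1$. So i means that these have no common zero on $\mathbb{CP}^1$, in which case we call $\iota$ non-degenerate.

The primed spin connection vanishes, so $\hat\al\wedge d\hat\al=\pm\,\iota^A\nabla\iota_A\wedge\hat\om$. Thus ii says that the derivatives of $\iota$ along the kernel of $\hat\om(\la)$ are proportional to $\iota$. By non-degeneracy the factors are polynomials of degree one in $\la$. A web satisfying (\ref{compat}) is therefore the same as a real non-degenerate solution, up to scale, of
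\begin{equation}\label{KS}
\nabla_{C(C'}\iota^A{}_{A'B')}=a_{C(C'}\iota^A{}_{A'B')}
\end{equation}
for some one-form $a$. This is the Killing spinor equation of valence $(1,2)$ coupled to an abelian gauge field. The uncharged equation is studied in \cite{DM}.

\section{A larger class of neutral hyperk\"ahler structures}

Following \cite{LR}, call a polynomial $s(\la)$ of degree at most $d$, with functions as coefficients, an $\mathcal O(d)$ multiplet if $ds\wedge\hat\om=0$. In a linear model $\hat\al$ is closed, so $\hat\al=ds$ for an $\mathcal O(3)$ multiplet with $ds\ne0$ at $p$.

The existence of such a multiplet, or of a web satisfying (\ref{compat}), depends only on the metric. Indeed, $\Lambda$ consists of the parallel sections of either the self-dual or the anti-self-dual two-forms, and both choices are possible only in flat space. There one can take $e^A(\la)=dz^A(\la)$, and $s=z^0+\la^2z^1$ supplies a multiplet and a web for either choice.

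Nonlinear transformations could conceivably describe only the old metrics in new coordinates. This is never the case.

\begin{result}
Take any off-shell twisted $N=(4,4)$ model for which (\ref{flat}) fails at $p$. Keeping the transformations fixed, one can change $K$ by terms of arbitrarily high order at $p$ so that the action stays invariant and no neighbourhood of $p$ is isometric to the target of a linear model.
\end{result}

Let $\mathcal V_d(K)$ be the space of $\mathcal O(d)$ multiplets whose coefficients are formal power series at $p$. Expand $s=\sum_n s^{(n)}$ in homogeneous terms. At each order, the multiplet equation prescribes $ds^{(n)}\wedge\hat\om|_p$ in terms of lower orders.

Choose linear coordinates centred at $p$ with $dx^{AA'}=e^{AA'}$ there. If $ds^{(n)}\wedge\hat\om|_p=0$, then $s^{(n)}$ is a form of degree $n$ in the two variables $x^{A0}+\la x^{A1}$. Setting $x^{A1}=0$ shows that its coefficients are polynomials in $\la$. Setting $x^{A0}=0$ bounds their degree by $d-n$. So $s^{(n)}=0$ for $n>d$. An element of $\mathcal V_d(K)$ is therefore determined by its $d$-jet, and $\mathcal V_d(K)$ is finite-dimensional.

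Fix $n_0\geq2$. Among the real solutions of $P_{jk}(K)=0$ with the given $n_0$-jet at $p$, choose $K$ with $\dim\mathcal V_3(K)$ minimal. Let $u$ be a real first integral at $\la_0$, with $|\la_0|=1$ and $u(p)=0$. For $\ell>n_0$, the potentials $K+\varepsilon u^\ell$ are solutions with the same $n_0$-jet. By (\ref{forms}), $u^\ell$ contributes $(d(u^\ell)-\varphi\al)/(\la-\la_0)$ to $\theta$, where $\varphi=\ell u^{\ell-1}u_1$. Hence $\om$ becomes $\om+\varepsilon\dot\om$, with
\begin{equation}\label{omdot}
\dot\om=-\frac{d(\varphi\al)}{\la-\la_0},\qquad \dot\om|_p=0 .
\end{equation}

Every $s\in\mathcal V_3(K)$ extends along this family. To see this, solve successively for the $s^{(n)}$ with $n>3$, using fixed left inverses of the injective maps $s^{(n)}\mapsto ds^{(n)}\wedge\hat\om|_p$. This identifies $\mathcal V_3(K+\varepsilon u^\ell)$ with the kernel of a matrix that acts on $3$-jets and has entries polynomial in $\varepsilon$. By the choice of $K$, its rank is maximal at $\varepsilon=0$, and therefore constant nearby. By Cramer's rule the kernel varies smoothly with $\varepsilon$. Differentiating, we obtain a cubic $\dot s$ with
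\begin{equation}\label{sdot}
d\dot s\wedge\om+ds\wedge\dot\om=0 .
\end{equation}

Both $\hat\al$ and $ds$ are combinations of the $e^A(\la)$ with quadratic coefficients. Hence $\al\wedge ds=b\,\om$ for a polynomial $b(\la)$ of degree at most four. Equations (\ref{omdot}) and (\ref{sdot}) give
\[
d(\varphi b)\wedge\om=d(\varphi\al)\wedge ds=(\la-\la_0)\,d\dot s\wedge\om .
\]
Thus $\varphi b-(\la-\la_0)\dot s$ belongs to $\mathcal V_4(K)$, and its value at $\la_0$ is $\ell u^{\ell-1}u_1b(\la_0)$. If $b(\la_0)\neq0$, these power series are linearly independent for different $\ell$, which contradicts $\dim\mathcal V_4(K)<\infty$. Since $\la_0$ was any point of the unit circle, $b=0$.

Every $s\in\mathcal V_3(K)$ therefore obeys $\al\wedge ds=0$, that is, $(\la-\la_j)s_j=f_js_1$. The cubic $s_1$ vanishes at the three $\la_j$, so $ds=h\Pi\al$ with $h$ independent of $\la$. At $\la=\infty$, the equation $d(h\al)=0$ shows that $h$ depends only on $X^1$. Its residues then give $hf_{jk}=0$ for $j\ne k$. Since (\ref{flat}) fails at $p$, we have $h(p)=0$. So every $\mathcal O(3)$ multiplet has $ds=0$ at $p$, which proves Result E.

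The enlarged class is still special.

\begin{result}
There are analytic neutral hyperk\"ahler metrics that are not, on any neighbourhood of a given point, the target of a semi-chiral model with off-shell twisted $N=(4,4)$ supersymmetry. This holds for almost all polynomial data $\chi$, of sufficiently high degree, in the Cauchy problem below.
\end{result}

A real K\"ahler potential with $\Phi_{z\bar z}\Phi_{w\bar w}-|\Phi_{z\bar w}|^2=-1$ defines a neutral hyperk\"ahler metric. Let $\chi$ be a real polynomial of degree at most $n$ on the hyperplane ${\rm Re}\,z=0$, with $\chi(0)\neq0$. By the Cauchy--Kovalevskaya theorem, there is an analytic solution near $0$ with $\Phi_{w\bar w}=\chi$ on the hyperplane. Such $\chi$ fill an open set of dimension $\binom{n+3}{3}$.

Suppose that this metric is the target of an off-shell model near $0$. By Result D we may assume that $\zeta=2$ and that $J_+$ is the complex structure of $(z,w)$. Then $X^1$ and $K_1$ are holomorphic functions of $(z,w)$. By (\ref{gB}), $\chi$ is a smooth function of their $(n+1)$-jets and of the $(n+2)$-jet of $K$.

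The equations $P_{jk}(f)=P_{jk}(K)=0$ eliminate every derivative of $f$ or $K$ that contains two different indices from $\{2,3,4\}$. They replace it by products of derivatives of no higher order, each with fewer indices from this set. By induction, the jet of $K$ is a polynomial in the derivatives $\partial_1^a\partial_j^bf$ and $\partial_1^a\partial_j^bK$ of order at most $n+2$.

Altogether, $\chi$ lies in the image of a smooth map of $O(n^2)$ real parameters. For large $n$ this image has measure zero, which proves Result F.

\subsection{Examples}

We first give nonlinear $N=(4,4)$ transformations. Fix a constant $\zeta$ with $|\zeta|\ne0,1$, let $(\nu_2,\nu_3,\nu_4)=(1,-\zeta,1)$, and put
\begin{equation}
y^{\rm lin}(\la)=X^1+\sum_j\frac{\nu_jX^j}{\la-\la_j},\qquad A=y^{\rm lin}(1),\qquad C=\partial_\la y^{\rm lin}(1).
\end{equation}
On the region $C\neq0$, set $\rho=1+A/C$ and
\begin{equation}\label{ex1}
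f=X^2-\zeta X^3+X^4+\frac{A^2}{C},\qquad y(\la)=y^{\rm lin}(\la)+\frac{A^2}{C(\la-\rho)}.
\end{equation}
Differentiation gives
\begin{equation}\label{ex1f}
f_j=\nu_j\left(\frac{\la_j-\rho}{\la_j-1}\right)^2 .
\end{equation}
The identity $\overline{y^{\rm lin}(1/\bar\la)}=\la y^{\rm lin}(\la)$ implies $\rho=-\bar C/C$. So $|\rho|=1$, and (\ref{real}) follows from (\ref{ex1f}).

Where $A\neq0$, the function $y$ vanishes to second order at $\la=1$. Hence $(\la-\rho)^2(\la-1)^{-2}dy$ has no poles other than simple ones at the $\la_j$. Its residues there are $f_jdX^j$, and it tends to $dX^1$ at infinity. It therefore equals $\al(\la)$, and $\al\wedge d\al=0$. By continuity this also holds where $A=0$, so the transformations close. Moreover
\[
f_{23}=-\frac{2\zeta\rho(\rho-\zeta)}{(\zeta-1)^2C}
\]
has no zeros, so Result E applies at every point. Invariant actions are given by sums of terms ${\rm Re}\,F(y(\la))$. For instance, $K={\rm Re}\,(y(\la)-y(\la)|_p)^2$ with $|\la|\ne1$ and $\la\neq\la_j$ is non-degenerate at $p$, by the computation in (\ref{uv}).

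The second example has torsion. On $0<|X^3|<1$, take
\begin{gather}
\zeta=X^3,\qquad f=X^2+X^3-\ln X^4,\\
K=X^1X^2-X^1\ln X^4-X^2\ln X^3-{\rm Li}_2(X^3X^4).
\end{gather}
Potentials of this type are familiar from the $SU(2)\times U(1)$ model \cite{IKR}. The conditions (\ref{real}) and $P_{jk}(f)=0$ are immediate. The condition $P_{jk}(K)=0$ follows from
\[
K_{12}=1,\quad K_{13}=K_{24}=0,\quad K_{14}=-\frac1{X^4},\quad K_{23}=-\frac1{X^3},\quad K_{34}=\frac1{X^3X^4-1}.
\]
By Result A, the model has off-shell twisted $N=(4,2)$ supersymmetry and $H\neq0$.

To identify the target, put $w_1=e^{-X^1}$, $w_2=e^{-K_1}$ and $W=|w_1|^2-|w_2|^2$. Then $X^3=\bar w_2/w_1$ and $X^3K_3=\ln(W/w_1)$. So $(w_1,w_2)$ are holomorphic for $J_+$, and $(w_1,\bar w_2)/W$ are holomorphic for $J_-$. The metric
\begin{equation}\label{wzw}
g_0=\frac{|dw_1|^2-|dw_2|^2}{W}
\end{equation}
has the same form in both coordinate systems, so it is hermitian for $J_\pm$. These generate the split quaternions, which in four dimensions fix a hermitian metric up to scale. Thus $g$ is conformal to $g_0$.

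In the $w$ coordinates, $\det\Omega\propto|w_1w_2|^{-4}$ and $c^2-1=4|w_1w_2|^2/W^2$. Hence $\det g\propto W^{-4}$, and the conformal factor is constant. The metric (\ref{wzw}) is bi-invariant on $SU(1,1)\times\mathbb R$. The torsion is dual to $d\ln W$, and is the invariant three-form of $SU(1,1)$. This is the WZW model on that group.

\section{Comments}

For one left and one right semi-chiral field, off-shell closure amounts to the integrability of a single one-form $\al(\la)$. Invariance of the action is the linear condition $\al\wedge\om=0$. The models of \cite{GL} are those in which $\al$ has constant coefficients. Every other Veronese web gives new neutral hyperk\"ahler targets, and a field-dependent $\zeta$ gives torsion at the price of the right supersymmetry.

For constant $\zeta$, equation (\ref{MA}) is a real form of the general heavenly equation. The solutions obtained from the Hirota system in \cite{KSS}, \cite{PS} correspond to a single first integral, that is, to one value of $\la$ in (\ref{contour}).

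The classification is local and concerns generators of the form (\ref{ansatz}). It does not cover algebras with central charges or multiplets with further auxiliary superfields, and Result F does not exclude those. The completeness of (\ref{contour}) has been shown for analytic data with $f_3\ne0$. The latter condition is automatic for $N=(4,4)$, but not for $N=(4,2)$.

\begin{thebibliography}{99}
\small
\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v cek, ``Twisted multiplets and new supersymmetric nonlinear sigma models,'' Nucl.\ Phys.\ B {\bf 248} (1984) 157.
\bibitem{BLR} T.~Buscher, U.~Lindstr\"om and M.~Ro\v cek, ``New supersymmetric sigma models with Wess-Zumino terms,'' Phys.\ Lett.\ B {\bf 202} (1988) 94.
\bibitem{LRUZ} U.~Lindstr\"om, M.~Ro\v cek, R.~von Unge and M.~Zabzine, ``Generalized K\"ahler manifolds and off-shell supersymmetry,'' Commun.\ Math.\ Phys.\ {\bf 269} (2007) 833.
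\bibitem{GL} M.~G\"oteman and U.~Lindstr\"om, ``Pseudo-hyperk\"ahler geometry and generalized K\"ahler geometry,'' arXiv:0903.2376.
\bibitem{AH} M.~Abou-Zeid and C.~M.~Hull, ``The geometry of sigma-models with twisted supersymmetry,'' arXiv:hep-th/9907046.
\bibitem{GLRR} M.~G\"oteman, U.~Lindstr\"om, M.~Ro\v cek and I.~Ryb, ``Sigma models with off-shell $N=(4,4)$ supersymmetry and noncommuting complex structures,'' arXiv:0912.4724.
\bibitem{GLR} M.~G\"oteman, U.~Lindstr\"om and M.~Ro\v cek, ``Semichiral sigma models with 4D hyperk\"ahler geometry,'' arXiv:1207.4753.
\bibitem{L} U.~Lindstr\"om, ``Extended supersymmetry of semichiral sigma model in 4D,'' arXiv:1411.3906.
\bibitem{GZ} I.~M.~Gelfand and I.~Zakharevich, ``Webs, Veronese curves, and bihamiltonian systems,'' J.\ Funct.\ Anal.\ {\bf 99} (1991) 150.
\bibitem{Z} I.~Zakharevich, ``Nonlinear wave equation, nonlinear Riemann problem, and the twistor transform of Veronese webs,'' arXiv:math-ph/0006001.
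\bibitem{KP} B.~Kruglikov and A.~Panasyuk, ``Veronese webs and nonlinear PDEs,'' arXiv:1602.07346.
\bibitem{Kr} W.~Kry\'nski, ``On deformations of the dispersionless Hirota equation,'' arXiv:1704.05666.
\bibitem{KSS} B.~G.~Konopelchenko, W.~K.~Schief and A.~Szereszewski, ``Self-dual Einstein spaces and the general heavenly equation. Eigenfunctions as coordinates,'' arXiv:2008.07261.
\bibitem{PS} A.~Panasyuk and A.~Szereszewski, ``Webs, Nijenhuis operators, and heavenly PDEs,'' arXiv:2211.03197; ``Dispersionless Hirota system and hidden symmetries of heavenly equation,'' arXiv:2602.23506.
\bibitem{LR} U.~Lindstr\"om and M.~Ro\v cek, ``New hyperk\"ahler metrics and new supermultiplets,'' Commun.\ Math.\ Phys.\ {\bf 115} (1988) 21.
\bibitem{DM} M.~Dunajski and L.~J.~Mason, ``Twistor theory of hyper-K\"ahler metrics with hidden symmetries,'' arXiv:math/0301171.
\bibitem{KLR} A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, ``Hyperk\"ahler manifolds and nonlinear supermultiplets,'' Commun.\ Math.\ Phys.\ {\bf 108} (1987) 529.
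\bibitem{CP} D.~M.~J.~Calderbank and H.~Pedersen, ``Selfdual spaces with complex structures, Einstein-Weyl geometry and geodesics,'' Ann.\ Inst.\ Fourier {\bf 50} (2000) 921.
\bibitem{N} L.~Nirenberg, ``A complex Frobenius theorem,'' in \emph{Seminars on Analytic Functions I}, Princeton (1957) 172.
\bibitem{IKR} I.~T.~Ivanov, B.~Kim and M.~Ro\v cek, ``Complex structures, duality and WZW models in extended superspace,'' Phys.\ Lett.\ B {\bf 343} (1995) 133.
\end{thebibliography}

\end{document}
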